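\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the stable determination of sound-hard polyhedral
scatterers by a minimal number of measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Petrini, Rondi and Xiao proved that a sound-hard polyhedral scatterer in
$\R^N$, $N\geq2$, made of obstacles and screens, is stably determined by $N$
scattering measurements, with constants independent of the size $h$ of its
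cells. We give a short, self-contained proof of this theorem, under fewer
hypotheses and with a better modulus of continuity. The proof uses neither Mosco
convergence nor compactness of the admissible class, and its geometric part is a
single step repeated along a curve. The same argument covers sound-soft
scatterers. Together with the uniqueness theorem of Elschner and Yamamoto, it
also gives stability for sound-hard polyhedra with one measurement, in every
dimension.
\end{abstract}

\section{Introduction}

Throughout, a \emph{scatterer} is a nonempty compact set $\Sigma\subset\R^N$,
$N\geq2$, whose complement $G$ is connected. It may have solid parts (obstacles)
and parts without interior (screens). When a plane wave with wavenumber $k>0$ and
direction $v\in\mathbb{S}^{N-1}$ hits $\Sigma$, the total field $u$ satisfies
\begin{equation}\label{direct}
\left\{\begin{array}{ll}
\Delta u+k^2u=0 &\text{in }G,\\
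u(x)=\rme^{\rmi kx\cdot v}+u^s(x) &\text{in }G,\\
\partial_ru^s-\rmi ku^s=o(r^{-(N-1)/2}) &\text{as }r=|x|\to\infty.
\end{array}\right.
\end{equation}
On $\partial\Sigma$ one imposes $\partial_\nu u=0$ if the scatterer is
\emph{sound-hard}, and $u=0$ if it is \emph{sound-soft}. The inverse problem is
to recover $\Sigma$ from observations of $u$ away from it; see \cite{CK}. We keep
$k$ fixed, so that each incident direction counts as one measurement.

For polyhedral scatterers the reflection principle makes very few measurements
sufficient. After work of Cheng and Yamamoto \cite{CY} in the plane, Alessandrini
and Rondi \cite{AR} proved uniqueness with one measurement in the sound-soft
case. In the sound-hard case, Liu and Zou proved uniqueness with $N$ measurements
\cite{LZ}, a number that cannot be lowered when screens are allowed \cite{LZ2}.
Elschner and Yamamoto \cite{EY1,EY2} showed that one measurement determines a
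sound-hard obstacle. A streamlined account of these uniqueness results is given
in \cite{R23}.

Stability was obtained by Rondi \cite{R08} for sound-soft scatterers in $\R^3$,
and by Liu, Petrini, Rondi and Xiao \cite{LPRX} for sound-hard ones. The main
theorem of \cite{LPRX} uses $N$ measurements, and its constants do not depend on
the size $h$ of the cells. That paper also treats polyhedra with a single
measurement for $N=2,3$. The method was carried over to Maxwell's equations in
\cite{LRX}, and the geometric conditions behind its a priori bounds were
simplified in \cite{FR}. A different approach for obstacles with $N=2,3$, which
includes impedance conditions, appears in \cite{DLT}.

Our purpose is to give a simpler proof of the theorem of \cite{LPRX}. We keep the
underlying idea, which comes from \cite{AR,LZ} and, in quantitative form, from
\cite{R08,LPRX}. One propagates the smallness of the difference of two fields
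along a path. When the second scatterer gets in the way, one reflects in one of
its cells and continues with the reflected field. The simplifications are the
following.

First, the solutions must be bounded uniformly in $\Sigma$. This is identified in
\cite{LPRX} and \cite{R23} as a principal difficulty of the sound-hard case. It
is handled in \cite{MR,LPRX} through compactness of classes of scatterers, Mosco
convergence and a uniform Sobolev inequality. Like \cite{MR}, we normalize and
argue by contradiction, but we never pass to the limit in the scatterer or in the
boundary condition. Only the vanishing of the energy flux through one sphere has
to survive in the limit. An $L^2$ bound is all that we need.

Second, a cell in which to reflect is found by a projection argument. At scales
below $h$ the edges cast a small shadow, so some straight segment reaches a cell
while staying away from all edges. This replaces the construction in boundary
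charts in \cite[Section~4, Step~II]{LPRX}.

Third, we keep the comparison scatterer at a distance from the moving point that
is at least a fixed fraction of the distance to $\Sigma$. The construction then
becomes one induction step, and it ends with a comparison of two plane waves,
without a distinction of cases. We measure smallness logarithmically. This turns
the three-spheres inequality into a Harnack inequality and removes the
bookkeeping of exponents.

For fixed $h$, the resulting modulus of continuity is $|\log\eps|^{-c}$, where
$\eps$ is the near-field error and $c$ does not depend on $h$. The modulus in
\cite{LPRX} is $\exp(-c\sqrt{\log|\log\eps|})$. We also recover the
single-measurement theorem of \cite{LPRX} and extend it to all dimensions. For
that result, as in \cite{LPRX}, we rely on \cite{EY2}, and the dependence on $h$
is not explicit. No lemma of \cite{LPRX}, \cite{MR} or \cite{R08} is used.

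Section~\ref{prelsec} describes the admissible scatterers and proves the a priori
bound. Section~\ref{resultssec} states the results. Section~\ref{geomsec}
contains the geometric construction, and Section~\ref{proofsec} completes the
proofs. The proof of the main theorem ends with Subsection~\ref{Nsub}.

\section{Admissible scatterers and preliminaries}\label{prelsec}

We write $B_s(x)$ for an open ball, $B_s=B_s(0)$, and $\rho(x)=\dist(x,\Sigma)$.
Curves are rectifiable and, unless stated otherwise, parametrized by arc length.
A \emph{solution} is a scalar or vector-valued solution of $\Delta f+k^2f=0$.

We fix positive constants $R$, $L$, $r_1$, $\tilde C$, $\tilde\rho$, $R_1$ with
$R+1+\tilde\rho\leq R_1$, and a function $\delta:(0,\infty)\to(0,\infty)$.
Together with $N$ and $k$, they are the \emph{a priori data}. Unless stated
otherwise, the positive constants $C$ and $c$ depend on these data only. In
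particular they do not depend on $h$.

\subsection{Classes of scatterers and obstacles}

An open set $D$ in a Euclidean space is \emph{Lipschitz with constants $r$, $L$}
if, for each $x\in\partial D$ and in suitable Cartesian coordinates,
$D\cap B_r(x)$ is the part of $B_r(x)$ below the graph of an $L$-Lipschitz
function. Let $Q=(-1,1)^{N-1}\times(0,1)$. A \emph{chart} is a bijection $\Phi$
of $Q$ onto an open subset of $G$ such that $\Phi$ and $\Phi^{-1}$ are locally
$\tilde C$-Lipschitz.

\begin{defin}
For $h>0$, let $\A^h$ be the class of scatterers $\Sigma\subset\overline{B_R}$
with the following properties.
\begin{itemize}
\item[(A1)] If $0<s<\delta(t)$, any two points at which $\rho\geq t$ are joined
by a curve on which $\rho\geq s$.
\item[(A2)] If $x\in\partial\Sigma$, every component $U$ of $G\cap B_{r_1}(x)$
with $x\in\partial U$ is contained in the image of a chart.
\item[(A3)] $\partial\Sigma$ is a finite union of \emph{cells} with disjoint
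relative interiors. Each cell is the closure of a domain in a hyperplane that is
Lipschitz with constants $h$, $L$.
\end{itemize}
\end{defin}

The class $\hat{\mathcal B}^h_{scat}$ of \cite{LPRX} is defined by these three
conditions and some further ones, so it is contained in $\A^h$. By (A3), if $q$
belongs to a cell and $0<s\leq h$, then
\begin{equation}\label{disc}
\text{the cell contains an $(N-1)$-dimensional disc of radius $cs$ inside }B_s(q).
\end{equation}

\begin{defin}
Given $r>0$, let $\A^h_{obst}$ be the class of scatterers
$\Sigma\subset\overline{B_R}$ that satisfy (A3) and are the closure of an open
set that is Lipschitz with constants $r$, $L$.
\end{defin}

This is the class $\hat{\mathcal D}^h_{obst}$ of \cite{LPRX}. It is contained in
$\A^h$ for some $r_1$, $\tilde C$, $\delta$ depending on $r$ and $L$. Indeed,
flattening the graph gives (A2). It also gives $c_1,c_2>0$ with two properties.
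Every point of $G$ is within $c_1$ of a point where $\rho\geq c_2$. Two points
that are within $3c_1$ of each other and satisfy $\rho\geq t$ are joined by a
curve on which $\rho\geq c_2\min\{t,1\}$, namely a segment in the original or in
the flattened coordinates. To obtain (A1), divide any connecting curve in $G$
into steps shorter than $c_1$, move the intermediate points by the first
property, and join them by the second.

Conditions (A1) and (A2) enter the proof of the main theorem only through the
next lemma.

\begin{lem}\label{geom}
There is $R_0\geq R+2$, depending on the a priori data only, such that every
$\Sigma\in\A^h$ has the following properties.
\begin{itemize}
\item[\textup{(a)}] $\int_{\{0<\rho<s\}}|f|^2\leq Cs\|f\|^2_{H^1(G\cap B_{R_0})}$
for $0<s<r_1/4$ and $f\in H^1(G\cap B_{R_0})$.
\item[\textup{(b)}] $\mathcal H^{N-1}(\partial\Sigma\cap B_s(x))\leq Cs^{N-1}$
for all $x$ and $s>0$.
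\item[\textup{(c)}] If $R_*\geq R_0$, every $x\in G\cap B_{R_*}$ is joined to
$\partial B_{R_*}$ by a curve $\gamma$ in $\overline{B_{R_*}}$ with
$\rho(\gamma(t))\geq c(\rho(x)+t)$. Here $c$ depends also on $R_*$.
\end{itemize}
\end{lem}

\begin{proof}
A chart is $\tilde C$-Lipschitz on the convex set $Q$, so it extends to
$\overline Q$. Moreover
\begin{equation}\label{depth}
\rho(\Phi(\xi))\geq\dist(\xi,\partial Q)/\tilde C\qquad(\xi\in Q).
\end{equation}
Indeed, $\Phi^{-1}$ is $\tilde C$-Lipschitz on the largest ball about $\Phi(\xi)$
contained in $\Phi(Q)$, and it cannot map this ball into a compact subset of $Q$.

We claim that at most $C$ charts cover $\{0<\rho<r_1/4\}$. For $y$ in this set,
let $x_y$ be a nearest point of $\Sigma$, and let $U_y$ be the component of
$G\cap B_{r_1}(x_y)$ containing $y$. It contains the segment $[y,x_y)$, so (A2)
gives a chart $\Phi_y$ whose image contains $U_y$. Let $V_y$ be the component of
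$G\cap B_{r_1/4}(y)$ containing $y$. It contains
$\Phi_y(Q\cap B_{r_1/(4\tilde C)}(\Phi_y^{-1}(y)))$, so its volume is at least
$c$. Hence a maximal disjoint family $V_{y_1},\dots,V_{y_m}$ has $m\leq C$. Any
$V_y$ meets some $V_{y_i}$, and then $V_y\cup V_{y_i}$ is a connected subset of
$G\cap B_{r_1}(x_{y_i})$. Thus $y\in U_{y_i}$, which proves the claim. We choose
$R_0$ so that the images of these charts lie in $B_{R_0}$.

(a) By \eqref{depth}, in each chart the set $\{\rho<s\}$ lies within $\tilde Cs$
of $\partial Q$. Apply the inequality $\sup|g|^2\leq C\|g\|^2_{H^1(0,1)}$ on the
segments normal to the faces of $Q$. This bounds the integral of $|f\circ\Phi|^2$
over that layer by $Cs\|f\circ\Phi\|^2_{H^1(Q)}$. Now change variables and sum
over the charts.

(b) The images of the faces of $Q$ under our charts cover $\partial\Sigma$. Let
$F$ be the part of a face that $\Phi$ maps into $B_s(x)$. If $s\leq1$, the prism
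in $Q$ with base $F$ and height $s$ is mapped into $B_{(1+\tilde C)s}(x)$.
Comparing volumes gives $\mathcal H^{N-1}(F)\leq Cs^{N-1}$. For $s>1$ this bound
is trivial. Since $\Phi$ is Lipschitz, (b) follows.

(c) If $\rho(x)<r_1/4$, write $x=\Phi(\xi)$ and follow the image of the segment
from $\xi$ to the centre of $Q$. By \eqref{depth}, on this arc $\rho$ is at least
$c$ times the length travelled. In all cases we have now reached a point where
$\rho\geq c$. By (A1), this point is joined to $\partial B_{R_*}$ by a curve in
$\overline{B_{R_*}}$ on which $\rho\geq2s_0$, with $s_0\geq c$. Take a sequence of
points of that curve, from one end to the other, with steps at most $s_0$ and as
few terms as possible. Nonconsecutive terms are more than $s_0$ apart, so there
are at most $C$ terms. The polygon through them has length at most $C$, and
$\rho\geq s_0$ on it. The first arc followed by this polygon satisfies
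$\rho(\gamma(t))\geq ct$. Together with $\rho(\gamma(t))\geq\rho(x)-t$, this
gives (c).
\end{proof}

\subsection{Preliminaries}

Problem \eqref{direct} is understood weakly. In the sound-hard case,
$u\in H^1(G\cap B_t)$ for all $t$, and
\begin{equation}\label{weak}
\int_G\nabla u\cdot\nabla\overline\varphi-k^2u\overline\varphi=0
\end{equation}
for all $\varphi\in H^1(G)$ with bounded support. In the sound-soft case one
takes $\varphi\in H^1_0(G)$ and requires $\chi u\in H^1_0(G)$ for all
$\chi\in C_c^\infty(\R^N)$. Existence and uniqueness are classical \cite{W}, the
required local compactness being a consequence of Lemma~\ref{geom}(a).

Given a bound $M$ for the $L^2$ norm of a solution $f$, we measure the smallness
of $f$ on a ball $B$ by
$$\lambda(f,B)=1+\log\frac{M}{\|f\|_{L^2(B)}}\in[1,\infty].$$
This quantity can only increase when $B$ shrinks. The next lemma is the usual
propagation of smallness along a chain of balls. The integral in it is the
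quasihyperbolic length of \cite{GP}.

\begin{lem}\label{prop}
Let $f$ be a solution in an open set $\Omega\subset B_\Lambda$ with
$\|f\|_{L^2(\Omega)}\leq M$, and let $\rho_\Omega=\dist(\cdot,\partial\Omega)$.
There is $C$, depending on $N$ and $k\Lambda$ only, such that
\begin{equation}\label{double}
\lambda(f,B_s(x))\leq C\lambda(f,B_{2s}(x))\qquad\text{if }B_{4s}(x)\subset\Omega.
\end{equation}
Moreover, if $\gamma$ is a curve in $\Omega$ from $x$ to $y$ and
$0<s\leq\rho_\Omega(x)/2$, then
\begin{equation}\label{chain}
\lambda(f,B_s(x))\leq\Big(\frac{\rho_\Omega(x)}{s}\Big)^C
\exp\Big(C\int_\gamma\frac{dt}{\rho_\Omega}\Big)\,
\lambda\big(f,B_{\rho_\Omega(y)/2}(y)\big).
\end{equation}
\end{lem}

\begin{proof}
The function $\rme^{kt}f(x)$ is harmonic in $N+1$ variables. By expansion in
spherical harmonics, the logarithm of its $L^2$ norm on concentric balls is a
convex function of the logarithm of the radius. Use the radii $s$, $3s$, $4s$ and
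compare the balls with cylinders, noting that the middle ball contains
$B_{2s}(x)\times(-s,s)$. This gives
$\|f\|_{L^2(B_{2s}(x))}\leq C\|f\|_{L^2(B_s(x))}^\alpha M^{1-\alpha}$, where
$4^{1-\alpha}=3$. Taking logarithms and using $\lambda\geq1$, we obtain
\eqref{double}.

Put $B^z=B_{\rho_\Omega(z)/4}(z)$. Iterating \eqref{double} gives
$\lambda(f,B_s(x))\leq(\rho_\Omega(x)/s)^C\lambda(f,B^x)$. If
$|z'-z|\leq\rho_\Omega(z)/5$, then $B^{z'}$ lies in the double of $B^z$, so
$\lambda(f,B^z)\leq C\lambda(f,B^{z'})$. Cut $\gamma$ into arcs whose length is
one fifth of the value of $\rho_\Omega$ at their initial point, the last one
possibly shorter. Each full arc contributes at least $1/6$ to the integral. One
more use of \eqref{double} at $y$ proves \eqref{chain}.
\end{proof}

We recall two classical facts; see \cite[Chapter~9]{McL}. A solution outside a
ball is radiating, that is, it satisfies the last condition in \eqref{direct}, if
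and only if it is given by Green's formula in terms of its Cauchy data on a
surrounding sphere. By Rellich's lemma, a radiating solution $f$ vanishes outside
that sphere if $\operatorname{Im}\int\overline f\,\partial_rf=0$ on it.

\begin{prop}\label{bound}
For all $\Sigma\in\A^h$, all $v$, and both boundary conditions,
$$\|u\|_{L^2(G\cap B_{R_0+1})}\leq C,\qquad
|u^s(x)|\leq C|x|^{-(N-1)/2}\quad\text{for }|x|\geq R_0.$$
\end{prop}

\begin{proof}
Let $m=\|u\|_{L^2(G\cap B_{R_0+1})}$. Interior estimates and Green's formula on
$\partial B_{R+1}$ give $|u^s(x)|\leq C(1+m)|x|^{-(N-1)/2}$ for $|x|\geq R+2$. So
it suffices to bound $m$.

Suppose that $m_n\to\infty$ for some scatterers $\Sigma_n$, with arbitrary cell
sizes and incident directions, and let $f_n=u_n/m_n$. A subsequence converges,
locally uniformly with derivatives, outside $\overline{B_R}$. Its limit $f$
satisfies Green's formula, so it is radiating. Testing \eqref{weak} with $u_n$
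times radial cutoffs gives
$\operatorname{Im}\int_{\partial B_{R+1}}\overline{f_n}\,\partial_rf_n=0$. The
same holds for $f$, hence $f=0$ outside $B_{R+1}$.

Fix $s<\min\{1,r_1/4\}$, and let $x\in B_{R_0}$ satisfy $\rho_n(x)\geq s$. Apply
\eqref{chain} in $G_n\cap B_{R_0+1}$, with $M=1$, along the curve of
Lemma~\ref{geom}(c) run from $\partial B_{R_0}$ to $x$. It shows that
$\|f_n\|_{L^2(B_{s/2}(x))}\to0$, uniformly in $x$. By a covering, the $L^2$ norm
of $f_n$ on $\{\rho_n\geq s\}\cap B_{R_0+1}$ tends to $0$.

On the other hand, testing \eqref{weak} with $\chi^2u_n$, for a cutoff $\chi$,
gives $\|f_n\|_{H^1(G_n\cap B_{R_0})}\leq C$. By Lemma~\ref{geom}(a), the integral
of $|f_n|^2$ over $\{0<\rho_n<s\}$ is at most $Cs$. Letting $n\to\infty$ we get
$1\leq Cs$, which is false for small $s$.
\end{proof}

\section{The stability results}\label{resultssec}

Let $R+1+\tilde\rho\leq|x_0|\leq R_1$. Given two scatterers $\Sigma$, $\Sigma'$,
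let $u_j$, $u_j'$ be their total fields for the incident directions $v_j$ in use.
We assume that
\begin{equation}\label{error}
\max_j\|u_j-u_j'\|_{L^\infty(B_{\tilde\rho}(x_0))}\leq\eps,\qquad
0<\eps\leq1/(2\rme).
\end{equation}
We estimate the Hausdorff distance $d=d_H(\Sigma,\Sigma')\leq2R$. It is at least
as large as the quantity
$$\max\Big\{\sup_{x\in\partial\Sigma\setminus\Sigma'}\dist(x,\partial\Sigma'),\
\sup_{x\in\partial\Sigma'\setminus\Sigma}\dist(x,\partial\Sigma)\Big\}$$
that is estimated in \cite{LPRX}. Set
$$\ell(t)=\log\frac{2\rme R}{\min\{t,2R\}}\geq1,\qquad
\eta(\eps)=\exp\Big(-\sqrt{\log\log(1/\eps)}\Big).$$

\subsection{Scatterers with $N$ measurements}

Let $v_1,\dots,v_N$ be linearly independent unit vectors, and put
$a_0=\min_{|\nu|=1}\max_j|v_j\cdot\nu|>0$.

\begin{teo}\label{mainN}
Let $N\geq2$ and $h>0$. Let $\Sigma,\Sigma'\in\A^h$ be sound-hard, and let
\eqref{error} hold for $v_1,\dots,v_N$. Then
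\begin{equation}\label{est1}
\min\{d,h\}<2\rme R\,\eta(\eps)^c
\end{equation}
and
\begin{equation}\label{est2}
d\leq2\rme R\,\rme^{\ell(h)^2}\big(\log(1/\eps)\big)^{-c},
\end{equation}
where $c>0$ depends only on the a priori data and on $a_0$, and not on $h$. In
particular, $d<2\rme R\,\eta(\eps)^c$ as soon as $2\rme R\,\eta(\eps)^c\leq h$.
\end{teo}

\begin{teo}\label{mainsoft}
If $\Sigma,\Sigma'\in\A^h$ are sound-soft and \eqref{error} holds for one
direction, then \eqref{est1} and \eqref{est2} hold with $c$ depending on the a
priori data only.
\end{teo}

These statements contain Theorems~3.1 and~3.2 of \cite{LPRX}.

\subsection{Obstacles with one measurement}

\begin{teo}\label{main1}
Let $N\geq2$ and $h>0$. Let $\Sigma,\Sigma'\in\A^h_{obst}$ be sound-hard, and let
\eqref{error} hold for one direction. Then
$$d\leq2\rme R\big(\log(1/\eps)\big)^{-c},$$
where $c>0$ depends only on $N$, $k$, $r$, $L$, $R$, $R_1$, $\tilde\rho$ and $h$.
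\end{teo}

Since $(\log(1/\eps))^{-c}\leq\eta(\eps)^{c/2}$ for $\eps\leq1/(2\rme)$, this
contains Theorems~3.3 and~3.4 of \cite{LPRX}, which concern $N=2,3$.

\section{The geometric construction}\label{geomsec}

In this section $\Sigma,\Sigma'\in\A^h$ carry the same boundary condition, $d>0$,
and \eqref{error} holds. We write $u=(u_j)$ and $u'=(u'_j)$. We fix
$R_*\geq\max\{R_0,2R_1\}$, on which the constants may depend.

The \emph{mirror} of a reflection $T$ is its fixed hyperplane. Put $f^T=f\circ T$
in the sound-hard case and $f^T=-f\circ T$ in the sound-soft case. A
\emph{comparison pair} $(K,w)$ is either $(\Sigma',u')$, or $(T\Sigma,u^T)$ for a
reflection $T$ whose mirror meets $B_{2R_*}$. In both cases $K$ is congruent to a
member of $\A^h$, and $w$ is a solution outside $K$ that satisfies the boundary
condition.

We shall work inside $B_{3R_*}$. By Proposition~\ref{bound}, we can fix the
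constant $M$ in the definition of $\lambda$ so that $u$ and all the functions $w$
have $L^2$ norm at most $M/3$ there. We also take $M$ so large that \eqref{error}
gives
\begin{equation}\label{start}
\log(1/\eps)\leq\lambda(u-u',B_{\tilde\rho/2}(x_0)).
\end{equation}

\subsubsection*{Step I: reaching a cell}

\begin{lem}\label{cell}
There is $\sigma\in(0,1/8)$, depending on the a priori data only, with the
following property. Let $K$ be congruent to a member of $\A^h$, and let
$\dist(z,K)=s\in(0,h]$. Then there are $p\in\partial K\cap B_{2s}(z)$ and a unit
vector $\nu$ such that:
\begin{itemize}
\item[\textup{(i)}] $z$ is joined to $b=p+\sigma s\nu$ by a curve of length at
most $2s$ on which $\dist(\cdot,K)\geq\sigma s$;
\item[\textup{(ii)}] the half-ball $\{y\in B_{\sigma s/2}(p):(y-p)\cdot\nu>0\}$
does not meet $K$, and its flat side lies in $\partial K$.
\end{itemize}
\end{lem}

\begin{proof}
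We rescale so that $s=1\leq h$. Let $E$ be the union of the relative boundaries
of the cells. By \eqref{disc} and Lemma~\ref{geom}(b), which are scale invariant,
at most $C$ cells meet $B_2(z)$. So $E\cap B_2(z)$ lies in at most $C$ bounded
pieces of $L$-Lipschitz graphs of dimension $N-2$. It is therefore covered by
$C\sigma^{2-N}$ balls of radius $\sigma$.

By \eqref{disc}, some cell contains a disc $D\subset B_{5/4}(z)$ whose radius is
between $c$ and $1/4$. Choose $z_0$ with $|z_0-z|=1/4$ at distance at least $1/4$
from the hyperplane of $D$. Let $\omega$ be the vector from the centre of $D$ to
$z_0$, so that $|\omega|\leq3/2$. Project orthogonally onto $\omega^\perp$. The
image of $D$ has measure at least $c$. The image of the $3\sigma$-neighbourhood
of $E\cap B_2(z)$ has measure at most $C\sigma^{2-N}\sigma^{N-1}=C\sigma$. Hence,
for a small fixed $\sigma$, there is $y\in D$ such that the segment
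$[y+\omega,y]\subset B_{5/4}(z)$ has distance at least $3\sigma$ from $E$.

This segment starts within $1/2$ of $z$ and ends in $K$. Let $b$ be its first
point at distance $\sigma$ from $K$, let $p$ be a point of $K$ nearest to $b$,
and let $\nu=(b-p)/\sigma$. The polygon with vertices $z$, $y+\omega$, $b$
satisfies (i).

The ball $B_{2\sigma}(p)$ misses $E$. So every cell that meets it does so in a
full hyperplane section, and these sections are disjoint. The section $D_0$
through $p$ is orthogonal to $\nu$, because $p$ is nearest to $b$. The hyperplane
of any other section misses the connected set $D_0\cup[p,b]$, and therefore
misses its convex hull. This hull is a cone of radius $2\sigma$ and height
$\sigma$, and it contains the half-ball in (ii). Thus the half-ball misses
$\partial K$. As it meets $(p,b]$, it misses $K$.
\end{proof}

\subsubsection*{Step II: reflecting in the cell}

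\begin{lem}\label{reflect}
Let $(K,w)$ be a comparison pair, and let $|x|\leq R_*$ and $\tau>0$ satisfy
$30\tau\leq\rho(x)$ and $4\tau\leq\dist(x,K)\leq5\tau$. Then there is a
reflection $T$ whose mirror meets $B_{6\tau}(x)$ such that
$$\lambda(u-w,B_\tau(x))\leq(2+\tau/h)^C\,\lambda(u-u^T,B_{2\tau}(x)).$$
\end{lem}

\begin{proof}
Let $s=\min\{\tau,h\}$. Move from $x$ straight towards a nearest point of $K$,
until the point $z$ with $\dist(z,K)=s$. Apply Lemma~\ref{cell} at $z$, and let
$T$ be the reflection in the hyperplane through $p$ normal to $\nu$. Note that
$|p-x|<6\tau$. Put $r_0=\sigma s/2$ and $m=p+r_0\nu/2$.

Go from $x$ to $z$, then to $b$ as in (i), then straight to $m$. On this curve
the integral of $1/\dist(\cdot,K)$ is at most $\log(5\tau/s)+C$, and
$\dist(m,K)=r_0/2$. So \eqref{chain} in $B_{30\tau}(x)\setminus K$ gives
$$\lambda(u-w,B_\tau(x))\leq(2+\tau/h)^C\lambda(u-w,B_{r_0/4}(m)).$$

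By (ii) and the reflection principle, the restriction of $w$ to the half-ball
extends to a solution $\tilde w$ in $B_{r_0}(p)$ with $\tilde w^T=\tilde w$. Then
$f=u-\tilde w$ is a solution in $B_{r_0}(p)$ that equals $u-w$ on $B_{r_0/4}(m)$,
and $u-u^T=f-f^T$. Using \eqref{chain} along $[m,p]$ and then this identity, we
obtain
$$\lambda(u-w,B_{r_0/4}(m))\leq C\lambda(f,B_{r_0/2}(p))
\leq2C\lambda(u-u^T,B_{r_0/2}(p)).$$

Finally, the ball $B_{16\tau}(p)$ lies in $G$ and is invariant under $T$, so
$u-u^T$ is a solution in it. By \eqref{chain} with a constant curve,
$$\lambda(u-u^T,B_{r_0/2}(p))\leq(2+\tau/h)^C\lambda(u-u^T,B_{8\tau}(p)).$$
Since $B_{2\tau}(x)\subset B_{8\tau}(p)$, the lemma follows.
\end{proof}

\subsubsection*{Step III: to $\Sigma'$ and back}

Let $Z$ be a closed set and put $\tau(x)=\frac1{30}\dist(x,\Sigma\cup Z)$. For
Theorems~\ref{mainN} and~\ref{mainsoft}, $Z$ is empty.

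\begin{prop}\label{trip}
Let $\gamma$ be a curve in $\overline{B_{R_*}}$ from a point $x_1\in\Sigma'$ to a
point $x_*$ with $|x_*|\geq2R_1$. Assume that $\tau(\gamma(t))\geq\kappa(d+t)$
for some $\kappa>0$. Then there is a reflection $T$, whose mirror meets
$B_{6\tau(x)}(x)\subset B_{2R_*}$ for some $x\in\gamma$, such that
$\dist(x_*,T\Sigma)\geq4\tau(x_*)$ and
\begin{equation}\label{tripest}
\log(1/\eps)\leq\rme^{C(\ell(d)+\ell(h)^2)}\,
\lambda(u-u^T,B_{\tau(x_*)}(x_*)).
\end{equation}
Here $C$ depends also on $\kappa$.
\end{prop}

\begin{proof}
Call a comparison pair $(K,w)$ \emph{admissible at} $x$ if
$\dist(x,K)\geq4\tau(x)$. Suppose that it is, that $x\in\gamma$, and that
$|y-x|\leq\tau(x)/2$. We claim that some pair $(K_1,w_1)$, admissible at $y$,
satisfies
\begin{equation}\label{step}
\lambda(u-w,B_{\tau(x)}(x))\leq(2+\tau(x)/h)^C\,\lambda(u-w_1,B_{\tau(y)}(y)).
\end{equation}
Write $\tau=\tau(x)$. Then $|\tau(y)-\tau|\leq\tau/60$, so
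$B_{\tau(y)}(y)\subset B_{2\tau}(x)$. If $\dist(x,K)>5\tau$, we keep the pair and
use \eqref{double}. Otherwise we take the pair $(T\Sigma,u^T)$ given by
Lemma~\ref{reflect}. Its mirror contains a point $p\in B_{6\tau}(x)$, and
$\dist(p,T\Sigma)=\rho(p)\geq24\tau$. So this pair is admissible at $y$, and the
claim is proved.

The pair $(\Sigma',u')$ is admissible at $x_*$, since $|x_*|-R\geq10\tau(x_*)$.
By \eqref{start} and \eqref{chain} in $B_{3R_*}\setminus\overline{B_R}$,
$$\log(1/\eps)\leq C\lambda(u-u',B_{\tau(x_*)}(x_*)).$$
Now walk along $\gamma$ from $x_*$ to $x_1$ and back, applying \eqref{step} at
each step. Take steps of length half the current value of $\tau$, except for the
last one in each direction. The pair $(\Sigma',u')$ is not admissible at $x_1$,
so it has been replaced by then. From that moment on, every pair comes from a
reflection given by Lemma~\ref{reflect}. Let $T$ be the last one.

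It remains to multiply the factors in \eqref{step}. We have
$\kappa(d+t)\leq\tau(\gamma(t))\leq d+t$ and $\tau\leq R_*$ on $\gamma$. Hence
the logarithm of the product is at most
$$C\ell(h)+C\int_\gamma\log(2+\tau/h)\frac{dt}{\tau}
\leq C\ell(h)+C\int_d^{R_*/\kappa}\log(2+t/h)\frac{dt}{t}.$$
In the last integral, the range $t\leq h$ contributes at most $C\ell(d)$, and the
range $t\geq h$ at most $C\ell(h)^2$.
\end{proof}

\section{Proofs of the stability results}\label{proofsec}

\subsection{The case of $N$ measurements}\label{Nsub}

\begin{proof}[Proof of Theorems~\ref{mainN} and~\ref{mainsoft}]
We may assume that $d>0$ and, exchanging the scatterers if necessary, that
$\rho(x_1)=d$ for some $x_1\in\Sigma'$. Let $R_*$ be large, to be chosen below.
Lemma~\ref{geom}(c) gives a curve from $x_1$ to a point $x_*\in\partial B_{R_*}$,
and we apply Proposition~\ref{trip} with $Z=\emptyset$. We show that $u-u^T$ is
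not small on $B=B_{\tau_*}(x_*)$, where $\tau_*=\tau(x_*)\geq R_*/60$.

For $x\in B$, both $x$ and $Tx$ are at distance at least $3\tau_*$ from $\Sigma$.
By Proposition~\ref{bound}, the scattered fields at these points are
$O(R_*^{-1/2})$, with a constant independent of $R_*$. Let $\{x\cdot\nu=b\}$ be
the mirror of $T$, with $|\nu|=1$, and write $x=x_*+\tau_*y$. In the sound-hard
case,
$$|u_j(x)-u_j^T(x)|=2|\sin(\alpha(y\cdot\nu+\beta))|+O(R_*^{-1/2}),$$
where $\alpha=k\tau_*\,v_j\cdot\nu$ and $\beta=(x_*\cdot\nu-b)/\tau_*$. In the
sound-soft case the sine is replaced by a cosine. Since the mirror meets
$B_{2R_*}$, we have $|\beta|\leq180$. In the sound-hard case we choose $j$ with
$|v_j\cdot\nu|\geq a_0$, so that $|\alpha|\geq1$ if $R_*\geq60/(ka_0)$.

The mean of $\sin^2(\alpha(y\cdot\nu+\beta))$ over $y\in B_1$ is continuous in
$(\alpha,\beta)$, is positive for $\alpha\neq0$, and tends to $1/2$ as
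$|\alpha|\to\infty$, uniformly in $\beta$. So for $|\alpha|\geq1$ and
$|\beta|\leq180$ it is bounded below by a positive constant depending on $N$
only. The same is true of the cosine, for all $\alpha$. We can therefore fix
$R_*$, depending on the a priori data and in the sound-hard case on $a_0$, so
that $\|u-u^T\|_{L^2(B)}\geq c$. Then \eqref{tripest} becomes
$$\log\log(1/\eps)\leq C\big(\ell(d)+\ell(h)^2\big).$$
This is \eqref{est2}. The right-hand side is at most $2C\ell(\min\{d,h\})^2$,
which gives \eqref{est1}. The inequality becomes strict on decreasing $c$,
because $\eta(\eps)<1$.
\end{proof}

\subsection{The case of one measurement}

With one direction $v$, the last argument fails when $\nu\perp v$, since $T$ may
then be a symmetry of $u$. As in \cite{EY2,LPRX,LRX,R23}, we steer the path away
from the symmetry hyperplanes. To locate these hyperplanes accurately enough, we
borrow the slice construction from the theory of transformation groups \cite{B}.
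We use the following uniqueness theorem.

\begin{teo}[Elschner and Yamamoto \cite{EY2}]\label{EY}
Let two sound-hard scatterers in $\R^N$, $N\geq2$, each consist of finitely many
solid polyhedra. If their total fields for one incident plane wave agree outside
a ball, then the scatterers coincide.
\end{teo}

\begin{proof}[Proof of Theorem~\ref{main1}]
Suppose that the theorem fails for some $h$. Then there are
$\Sigma_n,\Sigma_n'\in\A^h_{obst}$, with their own incident directions and
observation balls, such that $d_n>0$ and
\begin{equation}\label{contra}
\log(1/\eps_n)>\rme^{n\ell(d_n)}.
\end{equation}
We may assume that $\rho_n(x_n')=d_n$ for some $x_n'\in\Sigma_n'$. We pass freely
to subsequences and take $n$ large. Constants may depend on $h$ and on the
sequence, but not on $n$.

\medskip\noindent\emph{Step 1: the limit and its symmetries.}
By the Arzel\`a--Ascoli theorem, the local graphs describing $\partial\Sigma_n$
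converge, together with their axes. So $\Sigma_n\to\Sigma_0$, the closure of a
Lipschitz open set, and its complement $G_0$ is connected by (A1). By
\eqref{disc} and Lemma~\ref{geom}(b), the number of cells is bounded, so we may
assume that the cells and their hyperplanes converge. Thus $\partial\Sigma_0$
lies in finitely many hyperplanes, and $\Sigma_0$ is a finite union of polyhedra.

By Proposition~\ref{bound} and \eqref{weak}, $u_n$ is bounded in
$H^1(G_n\cap B_t)$ for each $t$. So $u_n\to u_0$ in $C^\infty_{loc}(G_0)$, with
$u_0\in H^1(G_0\cap B_t)$. The set $\{0<\rho_n<s\}$ has volume $O(s)$, so
\eqref{weak} passes to the limit for $\varphi\in C_c^\infty(\R^N)$. These test
functions suffice, because $G_0$ is Lipschitz. Green's formula also passes to the
limit. Hence $u_0$ is the total field of $\Sigma_0$ for the limiting direction.
The same applies to $\Sigma_n'$. Since $\eps_n\to0$, analyticity and
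Theorem~\ref{EY} show that $\Sigma'_n\to\Sigma_0$ as well. In particular
$d_n\to0$.

Let $W$ be the group of isometries $g$ such that $u_0\circ g=u_0$ outside some
ball. Letting $|x|\to\infty$ shows that such a $g$ preserves the incident wave.
So $u_0\circ g$ is the total field of $g^{-1}\Sigma_0$, and $g\Sigma_0=\Sigma_0$
by Theorem~\ref{EY}. Therefore $W$ is finite and fixes the barycentre $o$ of
$\Sigma_0$.

Let $Z_0$ be the union of the mirrors of the reflections in $W$. The components
of its complement, called \emph{chambers}, are convex cones with vertex $o$.
Choose $R_2\geq R_0$ so large that each chamber contains a point
$y_*\in B_{R_2}(o)$ with $\dist(y_*,\Sigma_0\cup Z_0)>30R_1$. Set $R_*=2R_2$.

\medskip\noindent\emph{Step 2: approximate symmetries are close to $W$.}
Let $A=\{10R_*<|x-o|<11R_*\}$, and let $\mathcal K$ be the compact set of
isometries with $|g(o)-o|\leq7R_*$. Distances between isometries are taken in a
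fixed norm on affine maps. We claim that there are isometries $a_n\to\id$ such
that $\tilde u_n=u_n\circ a_n$ satisfies
\begin{equation}\label{slice}
\|\tilde u_n\circ g-\tilde u_n\|_{L^2(A)}\geq c\dist(g,W)\qquad(g\in\mathcal K).
\end{equation}

Let $X$ be a Killing field, that is, the generator of a one-parameter group of
isometries. If $Xu_0=0$ on $A$, then by analyticity this group lies in $W$, so
$X=0$. Thus $X\mapsto Xu_0$ is an isomorphism onto a subspace $V$ of $L^2(A)$,
which we regard as a real Hilbert space. Let $P$ be the orthogonal projection
onto $V$. Composition with $g_0\in W$ is an isometry of $L^2(A)$ that fixes $u_0$
and preserves $V$, so it commutes with $P$.

Near $\id$, the maps $F_n(g)=P(u_n\circ g)$ converge in $C^1$ to
$g\mapsto P(u_0\circ g)$, whose differential at $\id$ is the isomorphism above.
By the inverse function theorem, there are $a_n\to\id$ with $F_n(a_n)=Pu_0$, and
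$\|F_n(g)-F_n(g')\|\geq c|g-g'|$ in a fixed neighbourhood of $\id$. Let
$g=g_1g_0$, with $g_0\in W$ and $g_1$ near $\id$. Since $Pu_0$ is invariant under
$g_0$,
$$P(\tilde u_n\circ g-\tilde u_n)=\big(F_n(a_ng_1)-F_n(a_n)\big)\circ g_0.$$
This proves \eqref{slice} in a fixed open neighbourhood of $W$. On the rest of
$\mathcal K$, the left-hand side of \eqref{slice} converges uniformly to
$\|u_0\circ g-u_0\|_{L^2(A)}$, which is continuous and, by analyticity, positive.
The claim follows.

\medskip\noindent\emph{Step 3: a curve that avoids $Z_n=a_n(Z_0)$.}
The set $\Sigma_n'\cap B_{d_n/2}(x_n')$ has volume at least $cd_n^N$, and $Z_n$ is
a union of boundedly many hyperplanes. So this set contains a point $x_n$ with
$\dist(x_n,Z_n)\geq cd_n$, and $\rho_n(x_n)\geq d_n/2$. We may assume that the
points $y_n=a_n^{-1}(x_n)$ lie in one chamber $S$ and converge to some
$p\in\partial\Sigma_0$. Let $y_*\in S$ be as in Step~1.

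Let $\mathcal N$ be the finite set of outer unit normals that occur on
$\partial\Sigma_0$ arbitrarily close to $p$. Let $\Gamma$ be the open set of unit
vectors $\omega$ with $\omega\cdot\nu>0$ for all $\nu\in\mathcal N$. It contains
the axis of the local graph, and it is invariant under the linear action of the
stabilizer of $p$ in $W$. Take an orbit of this action in $\Gamma$ whose elements
are parallel to no mirror in $Z_0$. Choose $\omega$ in the orbit maximizing
$\omega\cdot(y_*-p)$. For each mirror through $p$, comparing $\omega$ with its
reflection shows that $\omega$ points strictly to the side containing $S$. Hence,
for a small $t_0>0$,
\begin{equation}\label{away1}
y_n+t\omega\in S,\qquad\dist(y_n+t\omega,Z_0)\geq c(d_n+t)\qquad(0\leq t\leq t_0).
\end{equation}

If the limit of a sequence of cells contains $p$, then by \eqref{disc} it
contains discs arbitrarily close to $p$. So the outer normals of these cells
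converge to an element of $\mathcal N$; their orientation is fixed by the
converging graph axes. The other cells stay away from $p$. Thus, in a fixed ball
about $p$, we have $\omega'\cdot\nu>0$ for all outer normals $\nu$ of $\Sigma_n$
and all $\omega'$ in a fixed neighbourhood of $\omega$. By the divergence
theorem, the indicator function of $G_n$ is nondecreasing in these directions in
that ball. Translate $B_{d_n/2}(x_n)\subset G_n$ in these directions. After
decreasing $t_0$, we get
\begin{equation}\label{away2}
\rho_n\big(a_n(y_n+t\omega)\big)\geq c(d_n+t)\qquad(0\leq t\leq t_0).
\end{equation}

In particular $q=p+t_0\omega\in G_0\cap S$. Join $q$ to $y_*$ in the connected,
$W$-invariant open set $G_0\cap B_{R_2}(o)$. The closed chamber $\overline S$ is a
fundamental domain for the group generated by the reflections in $W$
\cite[Section~1.12]{H}. Replacing each point of the path by its representative in
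$\overline S$ gives a continuous path in $G_0\cap B_{R_2}(o)\cap\overline S$. By
convexity of $S$, a small perturbation gives a polygon from $q$ to $y_*$ in
$G_0\cap B_{R_2}(o)\cap S$.

Go from $y_n$ to $y_n+t_0\omega$, then to $q$, then along this polygon, and apply
$a_n$. By \eqref{away1} and \eqref{away2}, the resulting curve from $x_n$ to
$x_*=a_n(y_*)$ satisfies the hypotheses of Proposition~\ref{trip}, with $Z=Z_n$
and with $\kappa$ independent of $n$. Moreover $\tau(x_*)\geq R_1$.

\medskip\noindent\emph{Step 4: conclusion.}
Let $T_n$ be the reflection given by Proposition~\ref{trip}. Its mirror contains
a point of $B_{2R_*}$ at distance at least $cd_n$ from $Z_n$. So the reflection
$g_n=a_n^{-1}T_na_n\in\mathcal K$ fixes a point, lying in a fixed ball, that
every reflection in $W$ moves by at least $cd_n$. The other elements of $W$ have
positive distance from the closed set of all reflections. Hence
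$\dist(g_n,W)\geq cd_n$. By \eqref{slice}, $f_n=u_n-u_n\circ T_n$ has $L^2$ norm
at least $cd_n$ on some unit ball centred in $a_n(A)$.

The point $x_*$ has distance at least $2\tau(x_*)$ from $\overline{B_R}$ and from
$T_n\overline{B_R}$. Some ray from $x_*$ moves away from the centres of both
balls. Follow it to $a_n(A)$, and continue inside this annulus. We apply
\eqref{chain} along this curve in
$B_{20R_*}\setminus(\overline{B_R}\cup T_n\overline{B_R})$. This may require a
larger $M$, which changes $\lambda$ by a bounded factor. We obtain
$$\lambda(f_n,B_{\tau(x_*)}(x_*))\leq C\ell(d_n).$$
Now \eqref{tripest} gives $\log(1/\eps_n)\leq\rme^{C\ell(d_n)}$, which contradicts
\eqref{contra}.
\end{proof}

\end{document}
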